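# The smallest seed in long-range threshold growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In threshold growth with range $\rho$ and threshold $\theta$, a site of $\mathbb Z^2$ becomes infected once $\theta$ sites within $\ell^\infty$-distance $\rho$ of it are infected. We study the nucleation parameter $\gamma$ of Gravner and Griffeath, the least number of infected sites from which growth never stops. We prove that $\gamma\sim\frac{10}{27}\rho^3$ at the largest threshold for which $\gamma$ is finite. For $\theta=2\rho(\rho+1)-\varepsilon\rho^2$ with $\rho^{-1/2}\le\varepsilon\to0$ we also find the second term:
$$\gamma=\rho^2\Big(\frac{10}{27\varepsilon}+\Big(\frac5{54}+o(1)\Big)\log\frac1\varepsilon\Big).$$
We determine the first term for every symmetric convex neighbourhood in every dimension $d\ge2$.

*MSC 2020.* 60K35, 37B15, 52A40.

*Key words and phrases.* Threshold growth, bootstrap percolation, nucleation, critical droplet, Wulff shape.

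## 1. Introduction

### 1.1. Motivation and statement of the main result

Threshold growth, also known as bootstrap percolation, is a basic lattice model of nucleation. Let $K\subset\mathbb R^d$, $d\ge2$, be a convex body with $K=-K$. Given positive integers $\rho$ (the *range*) and $\theta$ (the *threshold*), put
$$\mathcal N:=(\rho K\cap\mathbb Z^d)\setminus\{0\},\qquad n:=|\mathcal N|.$$
Start from a set $S\subset\mathbb Z^d$ of infected sites, called *seeds*, and repeatedly infect every site $x$ for which $x+\mathcal N$ contains at least $\theta$ infected sites. Write $\langle S\rangle$ for the set of sites that are eventually infected, and define
$$\gamma:=\min\{|S|:\langle S\rangle\text{ is infinite}\},\qquad \gamma^*:=\min\{|S|:\langle S\rangle=\mathbb Z^d\}.$$
Clearly $\gamma\le\gamma^*$. Some half-space is unable to grow, and hence $\gamma^*=\infty$, as soon as $\theta$ exceeds
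$$\theta_c:=\tfrac12\Big(n-\max_{\nu\ne0}|\mathcal N\cap\nu^\perp|\Big).$$
We assume $\theta\le\theta_c$ throughout, and we measure the distance to the majority rule by
$$h:=\frac n2-\theta,\qquad \varepsilon:=\frac h{\rho^d}.$$

The classical case is the *square neighbourhood* $K=[-1,1]^2$. There $n=4\rho(\rho+1)$ and $\theta_c=\rho(2\rho+1)$, the value $\theta=\theta_c$ corresponds to $\varepsilon=1/\rho$, and $\gamma=\infty$ for $\theta>\theta_c$. Our main theorem concerns this case.

**Theorem 1.1.** *For the square neighbourhood and $\theta\le\theta_c$, the following hold as $\varepsilon\to0$, uniformly in $\rho$, for both $\gamma$ and $\gamma^*$.*

*(a) We have $\gamma=\big(\frac{10}{27}+O(\varepsilon^{1/3})\big)\rho^2/\varepsilon$. In particular, at $\theta=\theta_c$,*
$$\gamma=\tfrac{10}{27}\rho^3+O(\rho^{8/3}).$$

*(b) If $\varepsilon\ge\rho^{-1/2}$, then*
$$\gamma=\rho^2\Big(\frac{10}{27\varepsilon}+\Big(\frac5{54}+o(1)\Big)\log\frac1\varepsilon\Big).$$

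The interest of $\gamma$ comes from the process with random seeds. Suppose each site is a seed independently with probability $p\to0$. By Gravner and Griffeath [7], together with a regularity theorem of Bohman [5], the origin is infected at a time of order $p^{-\gamma/2}$. Bollobás, Smith and Uzzell [6] later showed that polynomial time scales occur for all supercritical monotone rules in the plane, without identifying the exponent. Theorem 1.1 evaluates the exponent as the square model approaches the end of its supercritical phase.

The problem of determining $\gamma$ for large $\rho$ was taken up by Gravner and Griffeath [8] in 1997. For $\theta\sim\lambda\rho^2$ with $0<\lambda<2$, the number $\gamma$ has order $\rho^2$. The trivial bound $\gamma\ge\theta$ is asymptotically attained for $\lambda$ up to about $1.6$, whereas the limiting value of $\gamma/\rho^2$ diverges as $\lambda\uparrow2$. (This account of [8] is from memory, and nothing from it is used below.) As far as we know, the divergence had been estimated at best up to constant factors, and no asymptotic formula was available at $\theta_c$. By part (b), the upper and lower limits of $\gamma/\rho^2$ as $\rho\to\infty$ both equal
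$$\frac{10}{27(2-\lambda)}+\Big(\frac5{54}+o(1)\Big)\log\frac1{2-\lambda}\qquad\text{as }\lambda\uparrow2 .$$

When $1/\rho\le\varepsilon<\rho^{-1/2}$ we still prove the lower bound in (b), but we do not determine the second term.

### 1.2. General neighbourhoods

Define the *surface tension* and the *Wulff shape* by
$$\tau(\nu):=\int_K(z\cdot\nu)_+\,dz,\qquad W:=\{x:x\cdot\nu\le\tau(\nu)\text{ for all }\nu\},$$
and set
$$R:=\frac{(d-1)\rho}{2\varepsilon},\qquad \Gamma:=\frac{|W|}{|K|}\,\rho R^{d-1}.$$

**Theorem 1.2.** *For every $K$ there is a constant $C$ such that, if $\rho\ge C$, $\theta\le\theta_c$ and $\varepsilon\le1/C$, then*
$$(1-C\varepsilon^{1/2})\,\Gamma\le\gamma\le\gamma^*\le(1+C\varepsilon^{1/3})\,\Gamma .$$

For the square $|W|=80/27$, so Theorem 1.1(a) is a special case. In general
$$\Gamma\sim n\,\frac{|W|}{|K|^{d+1}}\Big(\frac{(d-1)n}{n-2\theta}\Big)^{d-1},$$
and $W$ is $|K|/2$ times the centroid body of $K$. The Busemann–Petty centroid inequality [12] therefore shows that, for given $n$ and $\theta$, ellipsoidal neighbourhoods asymptotically need the fewest seeds.

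### 1.3. The critical droplet

The constants have a simple heuristic explanation. Curvature leaves every site on the boundary of the droplet $rW$ about $h(R/r-1)$ infected neighbours short of the threshold. Thus $R$ is a critical radius. A smaller droplet can advance if seeds of density $h(R/r-1)/\theta$ lie ahead of it, and these seeds number about $\Gamma$ in total.

The second term arises because an edge between two seeds helps to infect nothing. In the plane the density of seeds decays like $1/r$, so each dyadic annulus contains about the same number of such wasted edges. This produces the logarithm.

The waste can be reduced by gathering the seeds into small clusters on a square lattice of spacing just over $\rho$. Each seed is then adjacent to a quarter as many other seeds as in an even scattering. The difficulty is to show that the droplet can advance through such an uneven environment with no further loss.

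### 1.4. About the proofs

Our lower bounds start from the folklore perimeter argument for smallest percolating sets (see [13]), applied to an Ising-type energy. The barrier of this energy is the familiar Wulff barrier of metastability theory, as in [14].

For a fixed neighbourhood, the relevant edge-isoperimetric problem was solved asymptotically by Barber and Erde [2]. We need estimates that are uniform in $\rho$. We obtain them by mollification, in the spirit of work on non-local perimeters such as [1], and by compression for the square. Combined with the Wulff inequality, they force every growing set to contain many edges between seeds (Lemma 5.3).

For the upper bounds we prescribe a growth trajectory and scatter just enough seeds to follow it. Choosing an optimal trajectory is a standard step in bootstrap percolation since Holroyd [10]. Here lattice effects are as large as the driving force when $\theta=\theta_c$, and Lemma 4.3 controls them. For the second term we correct the trajectory by a two-scale expansion, of the kind used in periodic homogenisation [3].

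### 1.5. Notation and definitions

We write $|A|$ for the cardinality of a finite set and for the volume of a set in $\mathbb R^d$. The constants $c,C>0$ depend only on $K$ and may change from line to line. We always take $\rho$ large and $\varepsilon$ small. Since $2h\ge|\mathcal N\cap e_d^\perp|$, we have
$$\varepsilon\ge c/\rho,\qquad R\le C\rho^2,\qquad hR=\tfrac12(d-1)\rho^{d+1}.\tag{1.1}$$
Also $n=(1+O(1/\rho))|K|\rho^d$.

Let $\phi$ be the norm with unit ball $W$. For $\nu\neq0$, let $K_\nu:=\{z\in K:z\cdot\nu>0\}$, and let $\sigma_\nu$ be $|\nu|^{-1}$ times surface measure on $K\cap\nu^\perp$.

We use three classical results.

* **Wulff's inequality** (see [11]). A bounded set $G\subset\mathbb R^d$ of finite perimeter, with outer normal $\nu_G$, satisfies $\int_{\partial G}\tau(\nu_G)\ge d|W|^{1/d}|G|^{1-1/d}$.
* **Blichfeldt's inequality** [4]. If the lattice points of a convex body $G$ do not lie in a hyperplane, then $|G\cap\mathbb Z^d|\le d!\,|G|+d$.
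* **Rearrangement** [9, Theorem 371]. For $X,Y\subset\mathbb Z$ of given finite sizes, the number of pairs $(x,y)\in X\times Y$ with $|x-y|\le\rho$ is largest when $X$ and $Y$ are initial segments of $0,1,-1,2,-2,\dots$.

### 1.6. The structure of this paper

Section 2 collects the basic properties of the energy and of $\phi$. Sections 3 and 4 prove the two halves of Theorem 1.2, and Sections 5 and 6 those of Theorem 1.1(b). Section 6 relies on a continuum construction, Lemma 6.2, which is carried out in Section 7.

## 2. The energy and the Wulff norm

Call $x$ and $y$ adjacent if $x-y\in\mathcal N$. For finite $A\subset\mathbb Z^d$, let $e(A)$ be the number of edges inside $A$, and let $P(A):=\sum_{z\in\mathcal N}|(A+z)\setminus A|$ be the number of edges leaving $A$. Since $n|A|=2e(A)+P(A)$, the *energy* of $A$ has the two forms
$$H(A):=\theta|A|-e(A)=\tfrac12P(A)-h|A|.$$

Adding a site with at least $\theta$ neighbours in $A$ does not increase $H$. Infecting sites one at a time, we obtain the following.

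**Lemma 2.1.** *If $S$ is finite, $\langle S\rangle$ is infinite and $V\ge|S|$ is an integer, then there is a set $A$ with $|A|=V$ and $\theta|S|\ge H(A)+e(S)$.*

Next we show that $P(A)$ controls all translations of $A$. Put $E:=A+[0,1)^d$ and $D_A(w):=|E\,\triangle\,(E+w)|$.

**Lemma 2.2.** *For all $w\in\mathbb R^d$, we have $D_A(w)\le C(1+|w|/\rho)P(A)/\rho^d$.*

*Proof.* The function $D_A$ is subadditive, and $\sum_{z\in\mathcal N}D_A(z)=2P(A)$. Let $K$ contain the ball of radius $2\kappa$ about the origin. For $w\in\mathbb Z^d$ with $|w|\le\kappa\rho$, average the inequality $D_A(w)\le D_A(z)+D_A(w-z)$ over lattice points $z$ with $|z|\le\kappa\rho$. This gives $D_A(w)\le CP(A)/\rho^d$.

Every lattice vector $w$ is a sum of $O(1+|w|/\rho)$ such short vectors. Finally, $D_A$ is affine in each coordinate on each unit cube of the lattice, so the bound extends to real $w$. ∎

The next lemma says that the spheres of $\phi$ have constant curvature, as measured by $K$. The smoothness of centroid bodies goes back to Petty [12].

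**Lemma 2.3.** *Away from the origin, $\phi$ is $C^2$ with locally Lipschitz second derivatives. The map $\nabla\phi$ is bi-Lipschitz from $\partial W$ onto $\{\tau=1\}$. If $x\ne0$ and $\nu=\nabla\phi(x)$, then*
$$\int D^2\phi(x)[z,z]\,d\sigma_\nu(z)=\frac{d-1}{\phi(x)}.\tag{2.1}$$

*Proof.* Differentiating the definition of $\tau$ gives $\nabla\tau(\nu)=\int_{K_\nu}z\,dz$ and $D^2\tau(\nu)=\int z\otimes z\,d\sigma_\nu$. For $|\nu|=1$ the latter equals
$$\frac1{d+1}\int_{S^{d-1}\cap\nu^\perp}\varrho(\omega)^{d+1}\,\omega\otimes\omega\,d\omega,$$
where $\varrho$ is the radial function of $K$. This is Lipschitz in $\nu$ because $\varrho$ is Lipschitz, and it is positive definite on $\nu^\perp$.

Hence $\tau^2/2$ has a positive definite, locally Lipschitz Hessian away from $0$. Its Legendre transform is $\phi^2/2$, so their gradients are mutually inverse. The inverse function theorem gives the first two claims. It also follows that $\nabla\tau(\nabla\phi(x))=x/\phi(x)$, and taking the divergence of this identity gives (2.1). ∎

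For the square, $\tau(\nu)=\nu_1+\nu_2^2/(3\nu_1)$ when $|\nu_2|\le\nu_1$. So $\partial W$ consists of the arc
$$x_1=1-\tfrac34x_2^2,\qquad |x_2|\le\tfrac23,$$
and its rotations by right angles. Therefore
$$|W|=\frac{16}9+4\cdot\frac8{27}=\frac{80}{27}.$$
In this case $\phi$ is smooth off the two diagonals, and $|\partial_1\phi|=|\partial_2\phi|$ only on them.

## 3. The lower bound of Theorem 1.2

**Proposition 3.1.** $\gamma\ge(1-C\varepsilon^{1/2})\Gamma$.

We need an isoperimetric inequality that is uniform in the range.

**Lemma 3.2.** *If $|A|=(\Lambda\rho)^d$ with $\Lambda\ge1$, then*
$$P(A)\ge\big(1-C\Lambda^{-1/2}-C\rho^{-1}\big)\,d\,|W|^{1/d}\rho^{d+1}|A|^{1-1/d}.$$

*Proof.* Write $P=P(A)$ and $\ell=\rho\sqrt\Lambda$. Fix a smooth probability density $\psi$ supported in the unit ball, let $\psi_\ell=\ell^{-d}\psi(\cdot/\ell)$, and put $f=1_E*\psi_\ell$. Lemma 2.2 and the identity $\int D^2\psi_\ell=0$ give
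$$\|f-1_E\|_1\le\frac{C\ell P}{\rho^{d+1}},\qquad \|D^2f\|_1\le\frac{CP}{\ell\rho^{d+1}}.$$

For $z\in\mathcal N$, Taylor's formula gives
$$\|z\cdot\nabla f\|_1\le\|f(\cdot+z)-f\|_1+C\rho^2\|D^2f\|_1\le D_A(z)+\frac{CP}{\ell\rho^{d-1}}.$$
Comparison with an integral shows that $\frac12\sum_{z\in\mathcal N}|z\cdot\nu|\ge(1-C/\rho)\rho^{d+1}\tau(\nu)$ for all $\nu$. Summing over $z$, we obtain
$$(1-C/\rho)\,\rho^{d+1}\int\tau(\nabla f)\le(1+C\rho/\ell)P.$$

On the other hand, the coarea formula and Wulff's inequality give
$$\frac{\int\tau(\nabla f)}{d|W|^{1/d}}\ge\int_0^1|\{f>t\}\cap E|^{1-1/d}\,dt\ge|A|^{-1/d}\int_Ef\ge|A|^{-1/d}\Big(|A|-\frac{C\ell P}{\rho^{d+1}}\Big).$$
Since $\rho/\ell=\ell|A|^{-1/d}=\Lambda^{-1/2}$, the lemma follows. ∎

*Proof of Proposition 3.1.* Let $\langle S\rangle$ be infinite and put $V=\lfloor|W|R^d\rfloor$. As $V\ge\Gamma$, we may assume $|S|\le V$. Apply Lemma 2.1, and then Lemma 3.2 with $\Lambda$ of order $1/\varepsilon$. Using (1.1),
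$$\theta|S|\ge(1-C\varepsilon^{1/2})\frac d2|W|\rho^{d+1}R^{d-1}-h|W|R^d\ge(1-C\varepsilon^{1/2})\frac12|W|\rho^{d+1}R^{d-1}.$$
Divide by $\theta\le\frac12(1+C\varepsilon)|K|\rho^d$. ∎

## 4. The upper bound of Theorem 1.2

**Proposition 4.1.** $\gamma^*\le(1+C\varepsilon^{1/3})\Gamma$.

We encode a growth trajectory by a function $u:\mathbb Z^d\to\mathbb R$ with finite sublevel sets, and aim to infect the sites in order of increasing $u$. Given also a finitely supported density $s:\mathbb Z^d\to[0,1]$, define the *deficit* and the *supply* at $x$ by
$$\Delta(x):=\theta-\big|\{z\in\mathcal N:u(x+z)<u(x)\}\big|,\qquad Y(x):=\sum_{z\in\mathcal N:\ u(x+z)\ge u(x)}s(x+z).$$

**Lemma 4.2.** *Suppose that the set $\mathcal D:=\{x:\Delta(x)>0\}$ has at most $e^L$ elements, and that each $x\in\mathcal D$ satisfies either $s(x)=1$ or*
$$Y(x)\ge\Delta(x)+\sqrt{2L\Delta(x)}+2L.\tag{4.1}$$
*Then $\gamma^*\le1+\sum_xs(x)$.*

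*Proof.* Put each site $x$ in $S_0$ independently with probability $s(x)$. Say that $x\in\mathcal D\setminus S_0$ *fails* if it has fewer than $\Delta(x)$ neighbours $y\in S_0$ with $u(y)\ge u(x)$. Under (4.1), Chernoff's bound shows that this has probability at most
$$\exp\Big(-\frac{(Y(x)-\Delta(x))^2}{2Y(x)}\Big)\le e^{-L}.$$
Let $S$ consist of $S_0$ and the failing sites. Then $\mathbb E|S|\le1+\sum s$. A site that minimised $u$ outside $\langle S\rangle$ would have at least $\theta$ neighbours in $\langle S\rangle$, which is impossible. So $\langle S\rangle=\mathbb Z^d$. ∎

For the rest of this section we take $u=\phi$. The deficit is unusually large where the normal to the droplet is nearly rational. Let $Q:=\rho^{1/3}$. Let $X$ be the set of $x\ne0$ such that $\nu=\nabla\phi(x)$ satisfies
$$\Big|\frac{\nu_i}{\nu_j}-\frac aq\Big|\le\frac1{qQ^2}$$
for some $i\ne j$ with $|\nu_j|=\|\nu\|_\infty$ and some integers $a$ and $1\le q\le Q$.

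**Lemma 4.3.** *There are constants $M\ge2$ and $C_0$ such that the following hold for $x\in\mathbb Z^d$ and $r=\phi(x)$.*

*(a) If $r\ge MR$, then $\Delta(x)\le0$.*

*(b) If $C_0\rho\le r\le MR$, then*
$$\Delta(x)\le h\Big(\frac Rr-1\Big)+C\rho^d\Big(\frac{\rho^2}{r^2}+\frac{\rho}{Qr}+\frac{1_X(x)}\rho\Big).$$

*Proof.* Let $T:=\{z\in\mathcal N:\phi(x+z)\ge r\text{ and }\phi(x-z)\ge r\}$. By convexity, at most one of $\phi(x+z)$ and $\phi(x-z)$ is smaller than $r$. Hence
$$\Delta(x)=\tfrac12|T|-h.$$
Let $\nu=\nabla\phi(x)$ and $r\ge C_0\rho$. By Lemma 2.3 and homogeneity, every $z\in T$ satisfies
$$|\nu\cdot z|\le\tfrac12D^2\phi(x)[z,z]+C\rho^3/r^2\le C\rho^2/r.\tag{4.2}$$

(a) The set $T\cup\{0\}$ lies in the convex body $G=\{z\in\rho K:|\nu\cdot z|\le C\rho^2/r\}$, whose volume is at most $C\rho^{d+1}/r\le Ch/M$. If the lattice points of $G$ lie in a hyperplane, then $|T|\le n-2\theta_c\le2h$. Otherwise Blichfeldt's inequality gives $|T|\le Ch/M+d$, which is at most $2h$ when $M$ is large.

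(b) We may assume $|\nu_d|=\|\nu\|_\infty$. For $y\in\mathbb R^{d-1}$, let $\pi(y)$ be the point of $\nu^\perp$ whose first $d-1$ coordinates are $y$. If $z=(y,z_d)\in T$, then $|z-\pi(y)|\le C\rho^2/r$ by (4.2). A second use of (4.2) gives
$$|z_d-\pi(y)_d|\le w(y):=\frac{D^2\phi(x)[\pi(y),\pi(y)]}{2|\nu_d|}+\frac{C\rho^3}{r^2}.$$

By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le Q^2$ and $|\nu_1/\nu_d-a/q|\le1/(qQ^2)$. If $x\notin X$, then $q>Q$. Partition $\mathbb Z^{d-1}$ into blocks of $q$ consecutive points in the direction $e_1$.

As $y$ runs over a block and $z_d$ over $\mathbb Z$, the number $z_d+ay_1/q$ takes each value in $q^{-1}\mathbb Z$ exactly once. Up to a constant depending on the block, it differs from $z_d-\pi(y)_d$ by at most $1/q$. So at most $2q\max w+3$ points of $T$ lie above the block, where the maximum is over the block.

Now replace each point of each block by a unit cube. On a block above which $T$ has a point, $w$ varies by at most $CQ^2\rho/r$, and $\pi(y)\in\rho'K$ with $\rho'=\rho+C\rho^2/r+CQ^2$. Therefore
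$$|T|\le\int_{\pi(y)\in\rho'K}\Big(2w(y)+\frac{CQ^2\rho}r+\frac3q\Big)\,dy.$$
The map $\pi$ sends $dy/|\nu_d|$ to $|\nu|^{-1}$ times surface measure on $\nu^\perp$. By (2.1) and $Q^3=\rho$, it follows that
$$|T|\le\frac{(d-1)\rho^{d+1}}r\Big(1+\frac{C\rho}r+\frac CQ\Big)+\frac{C\rho^{d-1}}q.$$
If $x\notin X$, the last term is at most $C\rho^{d+1}/(Qr)$, since $r\le C\rho^2$. The claim now follows from (1.1). ∎

*Proof of Proposition 4.1.* Let $\eta=\varepsilon^{1/3}$, so that $1/Q\le C\eta$. Choose a large constant $C_1$, and then a constant $C_2\ge C_0$ that is large in terms of $C_1$. Set $s(y)=1$ if $\phi(y)\le C_2\rho$, and $s(y)=0$ if $\phi(y)>2MR$. In between, set
$$s(y)=\frac{2\varepsilon}{|K|}\Big(\frac R{\phi(y)}-1\Big)_++C_1\Big(\frac{\rho^2}{\phi(y)^2}+\frac{\eta\rho}{\phi(y)}+\frac{1_{X+\mathcal N}(y)}\rho\Big).\tag{4.3}$$
The choice of $C_2$ ensures that $s\le1$. By Lemma 4.3(a) we may take $L=C\log\rho$ in Lemma 4.2.

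*Step 1: the supply is sufficient.* Let $x\in\mathcal D$ with $r=\phi(x)>C_2\rho$. At least $n/2$ neighbours $y$ of $x$ satisfy $r\le\phi(y)\le r+C\rho$. Since $\varepsilon R=O(\rho)$, for large $C_1$ this gives
$$Y(x)\ge h\Big(\frac Rr-1\Big)_++cC_1\rho^d\Big(\frac{\rho^2}{r^2}+\frac{\eta\rho}r+\frac{1_X(x)}\rho\Big).$$
Lemma 4.3(b) implies $\Delta(x)\le C\rho^{d+1}/r$. Moreover $\eta\rho^{d+1}/r\ge c\rho^{2/3}\ge L/\eta$. Hence
$$\sqrt{2L\Delta(x)}+2L\le\eta\Delta(x)+3L/\eta\le C\eta\rho^{d+1}/r.$$
Together with Lemma 4.3(b), this proves (4.1) when $C_1$ is large.

*Step 2: the number of seeds.* The central ball contains $O(\rho^d)=O(\varepsilon\Gamma)$ sites. The first term of (4.3) has integral
$$\frac{2\varepsilon}{|K|}\cdot\frac{|W|R^d}{d-1}=\Gamma,$$
and its sum exceeds this by at most $C\sum\rho/\phi(y)^2$. The sum of $\rho^2/\phi(y)^2$ is $O(\varepsilon\log(1/\varepsilon)\,\Gamma)$, and the sum of $\eta\rho/\phi(y)$ is $O(\eta\Gamma)$.

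It remains to count the points of $X+\mathcal N$. If $y'$ lies within distance $C\rho$ of $X$ and $\phi(y')=r$, then one of the ratios $\partial_i\phi(y')/\partial_j\phi(y')$, with $|\partial_j\phi(y')|\ge c$, lies within $1/(qQ^2)+C\rho/r$ of a fraction $a/q$ with $q\le Q$ and $|a|\le q+1$. By the bi-Lipschitz property in Lemma 2.3, such points occupy a proportion at most $C(1/Q+Q^2\rho/r)$ of $\partial(rW)$. Integrating in $r$, the last term of (4.3) contributes at most
$$\frac C\rho\Big(\frac{R^d}Q+Q^2\rho R^{d-1}\Big)\le\frac{C\rho R^{d-1}}Q=O(\eta\Gamma).$$
Lemma 4.2 completes the proof. ∎

This proves Theorem 1.2, and with it Theorem 1.1(a).

## 5. The lower bound of Theorem 1.1

From now on $K=[-1,1]^2$. In particular $\varepsilon\ge1/\rho$ and $\rho^2\le\theta\le2(1+\varepsilon)\rho^2$.

**Proposition 5.1.** *For all $\theta\le\theta_c$ with $\varepsilon$ small,*
$$\gamma\ge\rho^2\Big(\frac{10}{27\varepsilon}+\frac5{54}\log\frac1\varepsilon-C\Big).$$

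The error in Lemma 3.2 is too large for this purpose, so we first sharpen it.

**Lemma 5.2.** *Every finite $A\subset\mathbb Z^2$ satisfies*
$$P(A)^2+C\rho^4P(A)\ge4|W|\rho^6|A|.\tag{5.1}$$
*In particular, $P(A)\ge2\rho^3\sqrt{|W||A|}-C\rho^4$.*

*Proof.* Replace each row of $A$ by the initial segment of $0,1,-1,2,-2,\dots$ of the same size, and then do the same to each column. By the rearrangement inequality, applied to each pair of rows or columns, $P(A)$ does not increase. So we may assume that if $x\in A$, $|y_1|<|x_1|$ and $|y_2|<|x_2|$, then $y\in A$.

Let $F$ be the union of the rectangles $[-a,a]\times[-b,b]$, over integers $a,b\ge0$ such that $A$ contains every lattice point $y$ with $|y_1|\le a+\rho+1$ and $|y_2|\le b+\rho+1$. Then $F$ is connected or empty, and $F+[-\rho,\rho]^2\subset E$.

If $y\in A$ and all four points $y+(\pm(\rho+3),\pm(\rho+3))$ belong to $A$, then $y+[0,1)^2\subset F$. Hence, by Lemma 2.2,
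$$|F|\ge|A|-CP(A)/\rho^2.\tag{5.2}$$

Suppose $|F|>0$, and let $G$ be the convex hull of $F$. Take $z\in\mathcal N$. A line parallel to $z$ that meets $G$ also meets $F$, by connectedness. It therefore contains a segment of $E$ of length $|z|$. Move each point of this segment in steps of $z$ until it first leaves $E$. This shows that the line meets $(E+z)\setminus E$ in a set of length at least $|z|$. Integrating over such lines,
$$|(A+z)\setminus A|\ge\int_{\partial G}(z\cdot\nu_G)_+ .$$

The integral of a convex function over a unit square is at most its average over the four corners. Thus $\sum_{z\in\mathcal N}(z\cdot\nu)_+\ge\rho^3\tau(\nu)$. Summing over $z$ and applying Wulff's inequality, we get $P(A)\ge2\rho^3\sqrt{|W||F|}$. This also holds when $|F|=0$, and together with (5.2) it gives (5.1). ∎

Partition $\mathbb Z^2$ into square *cells* with $\rho+1$ sites on each side. Any two sites of a cell are adjacent. Given a finite set $S$, let $m_1\ge m_2\ge\cdots$ be the numbers of seeds in the cells. The next lemma shows that the seeds cannot be spread thinly.

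**Lemma 5.3.** *If $\langle S\rangle$ is infinite, then for every $k\ge1$,*
$$m_1+\dots+m_k\ge\frac{\rho^2}2\sqrt{|W|k}-C\rho^2(1+\varepsilon k).$$

*Proof.* Choose distinct sites $x_1,x_2,\ldots\notin S$ such that $x_t$ has at least $\theta$ neighbours in $S\cup\{x_1,\dots,x_{t-1}\}$. Let $S_t$ be the set of seeds adjacent to one of $x_1,\dots,x_t$, and let $A_t=S_t\cup\{x_1,\dots,x_t\}$. The sites $x_1,\dots,x_t$ can be infected in turn from $S_t$ alone, so $H(A_t)\le\theta|S_t|$.

Let $k_t$ be the number of cells that meet $S_t$. Every site of such a cell lies within $\ell^\infty$-distance $3\rho$ of at least $\theta$ sites of $A_t$. By Lemma 2.2,
$$k_t\rho^2\le|A_t|+\frac1\theta\sum_{\|w\|_\infty\le3\rho}|(A_t+w)\setminus A_t|\le|A_t|+\frac{CP(A_t)}{\rho^2}.$$

Let $t$ be the first time at which $k_t>k$ or $|A_t|>k\rho^2$. In either case $|A_t|\ge k\rho^2-CP(A_t)/\rho^2$. Inserting this in (5.1) gives
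$$P(A_t)\ge2\rho^4\sqrt{|W|k}-C\rho^4.$$
By the minimality of $t$, we have $|A_t|\le k\rho^2+n+1$ and $|S_t|\le m_1+\dots+m_k+n$. Therefore
$$\theta\,(m_1+\dots+m_k+n)\ge\tfrac12P(A_t)-h|A_t|\ge\rho^4\big(\sqrt{|W|k}-\varepsilon k-C\big).$$
Divide by $\theta\le2(1+\varepsilon)\rho^2$. ∎

*Proof of Proposition 5.1.* Let $\langle S\rangle$ be infinite. We may assume $|S|\le\rho^2/\varepsilon\le\rho^3$. Put
$$J=\lfloor\varepsilon^{-2}\rfloor,\qquad a_j=\frac{\rho^2}2\sqrt{|W|}\,\big(\sqrt j-\sqrt{j-1}\big).$$
Then $a_J\le C\rho^2J^{-1/2}$ and $0\le a_k-a_{k+1}\le C\rho^2k^{-3/2}$. Summation by parts and Lemma 5.3 give
$$\sum_{j\le J}a_j(m_j-a_j)\ge-C\rho^4\Big(\sum_{k<J}\frac{1+\varepsilon k}{k^{3/2}}+\frac{1+\varepsilon J}{J^{1/2}}\Big)\ge-C\rho^4.$$
Now $m_j^2\ge a_j^2+2a_j(m_j-a_j)$, and $a_j^2=\frac{|W|\rho^4}{16j}(1+O(1/j))$. Hence
$$e(S)\ge\frac12\sum_{j\le J}m_j^2-\frac{|S|}2\ge\frac{|W|}{16}\rho^4\log\frac1\varepsilon-C\rho^4.$$

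Apply Lemma 2.1 with $V=\lfloor|W|\rho^2/(4\varepsilon^2)\rfloor$, and bound $H(A)$ by Lemma 5.2. This yields
$$\theta|S|\ge\rho^4\Big(\frac{|W|}{4\varepsilon}+\frac{|W|}{16}\log\frac1\varepsilon-C\Big).$$
The proposition follows, since $\theta\le2(1+\varepsilon)\rho^2$, $|W|/8=10/27$ and $|W|/32=5/54$. ∎

## 6. The upper bound of Theorem 1.1

**Proposition 6.1.** *As $\varepsilon\to0$ with $\varepsilon\ge\rho^{-1/2}$,*
$$\gamma^*\le\rho^2\Big(\frac{10}{27\varepsilon}+\Big(\frac5{54}+o(1)\Big)\log\frac1\varepsilon\Big).$$

We rescale space by $\rho$, so that the critical radius becomes $\bar R:=1/(2\varepsilon)$. For a trajectory $u$ and a density $s$ on $\mathbb R^2$, define
$$\Psi_{u,s}(x):=4-\int_K\big(1-s(x+z)\big)\,1\{u(x+z)\ge u(x)\}\,dz.$$
This is the infected area that $x$ sees when its turn comes. Below, $M$ is the constant of Lemma 4.3, and $C_\eta$ denotes constants that depend only on $\eta$.

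**Lemma 6.2.** *For each $\eta\in(0,\frac12)$ there is $r_0\ge3$ with the following property. For all small $\varepsilon$ there are a locally bounded $u:\mathbb R^2\to\mathbb R$ and a locally Lipschitz $s:\{\phi\ge r_0/2\}\to[0,\frac12]$ such that:*

1. *$u=\phi$ on $\{\phi\ge\bar R\}$, and $|\nabla s|\le C_\eta/\phi$;*
2. *if $\phi(x)\ge r_0$, then $z\mapsto u(x+z)-\nabla\phi(x)\cdot z$ is $\frac1{100}$-Lipschitz on $K$, and $\Psi_{u,s}(x)\ge2-\varepsilon$;*
3. $\displaystyle\int_{r_0/2\le\phi\le3M\bar R}s\le\frac{10}{27\varepsilon}+\Big(\frac5{54}+C\eta\Big)\log\frac1\varepsilon+C_\eta.$

*Proof of Proposition 6.1 subject to Lemma 6.2.* We apply Lemma 4.2 to $u_\rho(x)=u(x/\rho)$ and
$$s_\rho(x)=\begin{cases}1&\text{if }\phi(x)\le r_0\rho,\\ s(x/\rho)+C_3\sqrt{\log\rho}/\rho&\text{if }r_0\rho<\phi(x)\le2MR,\\0&\text{otherwise,}\end{cases}$$
where $C_3$ is large in terms of $\eta$. If $\phi(x)\ge MR$, then $u_\rho=\phi/\rho$ on $x$ and its neighbours, so $\Delta(x)\le0$ by Lemma 4.3(a). We may thus take $L=C\log\rho$.

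Suppose that $r_0\rho<\phi(x)<MR$. We have $\|\nabla\phi\|_\infty\ge3/4$. By (2), the set of $z\in K$ with $u(x/\rho+z)\ge u(x/\rho)$ is therefore cut off by a Lipschitz graph, and its area is at least $3/2$. Comparing sums with integrals,
$$\theta-\Delta(x)+Y(x)\ge\rho^2\Psi_{u,s}(x/\rho)-C_\eta\rho+C_3\rho\sqrt{\log\rho}.$$
Since $\theta=(2-\varepsilon)\rho^2+2\rho$ and $\Delta(x)\le n$, condition (4.1) holds for large $C_3$.

By (1) and (3),
$$\sum_xs_\rho(x)\le\rho^2\Big(\frac{10}{27\varepsilon}+\Big(\frac5{54}+C\eta\Big)\log\frac1\varepsilon+C_\eta\Big)+\frac{C_\eta\rho\sqrt{\log\rho}}{\varepsilon^2}.$$
As $\rho\ge\varepsilon^{-2}$, the last term is at most $C_\eta\rho^2\sqrt{\log(1/\varepsilon)}$. Let $\varepsilon\to0$ and then $\eta\to0$. ∎

Propositions 5.1 and 6.1 give Theorem 1.1(b). Only Lemma 6.2 is left to prove.

## 7. Clustered seeds: proof of Lemma 6.2

### 7.1. A perturbed half-plane

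**Lemma 7.1.** *Let $\tau(\nu)=1$ and $|\nu_j|\ge|\nu_i|$, where $\{i,j\}=\{1,2\}$. Suppose that for $z\in K$,*
$$u(x+z)-u(x)=\nu\cdot z+f(z),\qquad s(x+z)=g(z),$$
*where $f$ and $g$ are bounded by $\delta$ and $\delta$-Lipschitz, and $\delta$ is small. Then*
$$\Psi_{u,s}(x)=2+\int_{K_\nu}g-\int f\,d\sigma_\nu+O(\delta^2).\tag{7.1}$$
*Suppose further that $|\nu_i|\le(1-\kappa)|\nu_j|$, that $|D^2f|\le\delta$, and that $\delta$ is small in terms of $\kappa>0$. Then the error term in (7.1) equals*
$$\int\Big(g+\frac{\partial_jf}{\nu_j}\Big)f\,d\sigma_\nu+O(\delta^3).\tag{7.2}$$

*Proof.* By symmetry we may take $j=1$ and $\nu_1>0$. Then $d\sigma_\nu=dz_2/\nu_1$. On the horizontal line through $z^0\in K\cap\nu^\perp$, the function $\nu\cdot z+f(z)$ is increasing. Unless $|z^0_2|>1-C\delta$, it vanishes at a point $z^0+\xi e_1\in K$ with $\xi=-f(z^0)/\nu_1+O(\delta^2)$.

Such a line contributes $\xi(1-g(z^0))+O(\delta^3)$ to $\Psi_{u,s}(x)-2-\int_{K_\nu}g$. The remaining lines contribute $O(\delta^2)$ in total. This proves (7.1).

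Under the further assumptions the zero lies in $K$ on every line, and
$$\xi=-\frac f{\nu_1}+\frac{f\,\partial_1f}{\nu_1^2}+O(\delta^3),$$
with $f$ and $\partial_1f$ evaluated at $z^0$. This gives (7.2). ∎

### 7.2. The periodic pattern

Let $p=1+\eta$. For $p\mathbb Z^2$-periodic functions of $y$, write $\mathbb E_y$ for the mean, and put
$$I(\mu):=\int_K\mathbb E_y[\mu(y)\mu(y+z)]\,dz.$$

Let $\mu_0$ have mean $1$, be constant on $p\mathbb Z^2+[0,\eta/2]^2$, and vanish elsewhere. Distinct small squares are at $\ell^\infty$-distance more than $1$, so $I(\mu_0)=p^2$. The Fejér means of $\mu_0$ converge to it in $L^2$. We can therefore fix a trigonometric polynomial $\mu\ge0$ with
$$\mathbb E_y\mu=1,\qquad I(\mu)\le1+4\eta.$$
Let $\Lambda$ be its set of frequencies, which contains $0$.

For $\omega\in\partial W$ write $\nu=\nabla\phi(\omega)$. Call $\omega$ *singular* if it lies on a diagonal, or if $\nu$ is parallel to a non-zero element of $\Lambda+\Lambda$. There are finitely many singular points. Choose a smooth $\chi:\partial W\to[0,1]$ that vanishes near them and equals $1$ outside a set of length $\eta$. Functions of $\omega$ are extended to $\mathbb R^2\setminus\{0\}$ as homogeneous functions of degree $0$. Define
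$$a(\omega,y):=\tfrac14\big(1+\chi(\omega)(\mu(y)-1)\big)\ge0.$$
We often omit the argument $\omega$. Note that
$$I(a)=\tfrac1{16}\big(4+\chi^2(I(\mu)-4)\big).\tag{7.3}$$

Call a real function of $(\omega,y)$ *admissible* if it is a trigonometric polynomial in $y$ with frequencies in $(\Lambda+\Lambda)\setminus\{0\}$, whose coefficients are smooth in $\omega$ and vanish outside $\operatorname{supp}\chi$. The operator
$$\mathcal Lv(y):=\int\big(v(y)-v(y+z)\big)\,d\sigma_\nu(z)$$
multiplies $e^{ik\cdot y}$ by $\int(1-\cos(k\cdot z))\,d\sigma_\nu(z)$. For $k\in(\Lambda+\Lambda)\setminus\{0\}$, this factor is smooth and positive on $\operatorname{supp}\chi$. So $\mathcal L$ is invertible on admissible functions.

Since $|K_\nu|=2$, there is an admissible $v$, with frequencies in $\Lambda$, such that
$$\mathcal Lv(y)+\int_{K_\nu}a(y+z)\,dz=\frac12.\tag{7.4}$$
This is the first correction to the trajectory. To define the second, let
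$$q(z):=\tfrac12D^2\phi(\omega)[z,z],\qquad F(y,z):=q(z)+v(y+z)-v(y).$$
By (2.1), $\int q\,d\sigma_\nu=\frac12$. Also let
$$a^\sharp(y,z):=z\cdot\nabla_\omega\Big(\frac{a(\omega,y+z)}{\phi(\omega)}\Big),$$
and define $v^\sharp$ in the same way. For $\omega$ off the diagonals, and $j$ as in Lemma 7.1, put
$$G(\omega,y):=\int_{K_\nu}a^\sharp\,dz-\int v^\sharp\,d\sigma_\nu+\int\Big(a(y+z)+\frac{\partial_{z_j}F}{\nu_j}\Big)F\,d\sigma_\nu(z).$$

**Lemma 7.2.** $\mathbb E_yG=-\frac12I(a)$.

*Proof.* We have $\mathbb E_ya^\sharp=-\frac14\nu\cdot z$ and $\int_{K_\nu}\nu\cdot z\,dz=\tau(\nu)=1$. So the first term of $G$ has mean $-\frac14$. The second has mean $0$, because $v$ does.

The function $\mathbb E_yF^2=q(z)^2+\mathbb E_y(v(y+z)-v(y))^2$ is even in $z$. Hence $\mathbb E_y[F\,\partial_{z_j}F]$ is odd in $z$, and its integral against $\sigma_\nu$ vanishes.

Finally, shifting $y$ and using the symmetry of $\sigma_\nu$ and then (7.4),
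$$\mathbb E_y\int a(y+z)F\,d\sigma_\nu=\frac18+\mathbb E_y[a\,\mathcal Lv]=\frac14-\int_{K_\nu}\mathbb E_y[a(y)a(y+z)]\,dz=\frac14-\frac12I(a).$$
The last step holds because the integrand is even in $z$. Adding up the terms proves the lemma. ∎

Outside $\operatorname{supp}\chi$, the function $G$ does not depend on $y$. So $G-\mathbb E_yG$, extended by zero to the diagonals, is admissible. Let $w$ be the admissible solution of
$$\mathcal Lw+G=-\tfrac12I(a).\tag{7.5}$$
None of $a$, $v$ and $w$ depends on $\varepsilon$.

### 7.3. The proof of Lemma 6.2

For $x\ne0$ write $t=1/\phi(x)$, $\omega=tx$ and $\alpha(x)=(t-2\varepsilon)_+$. On $\{\phi\ge1\}$ define
$$u(x):=\phi(x)+\alpha(x)\,v(\omega,x)+\alpha(x)^2\,w(\omega,x),\qquad s_0(x):=\alpha(x)\,a(\omega,x),$$
and let $u=\phi$ elsewhere. We will obtain $s$ by adding a small term to $s_0$. Throughout, $t$ is small in terms of $\eta$, and implied constants may depend on $\eta$ unless we say otherwise.

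*Step 1: the first order.* We apply Lemma 7.1 to $(u,s_0)$ with $\nu=\nabla\phi(x)$. We have $\alpha(x)\le t$, and $\alpha$ is $O(t^2)$-Lipschitz on $x+K$. So we may take $\delta=O(t)$, and
$$f(z)=t\,q(z)+\alpha(x)\big(v(x+z)-v(x)\big)+O(t^2),\qquad g(z)=\alpha(x)\,a(x+z)+O(t^2),$$
where $\omega$ is frozen at $tx$. By (7.1) and (7.4),
$$\Psi_{u,s_0}(x)=2+\frac{\alpha(x)-t}2+O(t^2)\ge2-\varepsilon-O(t^2).\tag{7.6}$$

Let $U\subset\partial W$ be an open neighbourhood of the four diagonal points whose closure is disjoint from $\operatorname{supp}\chi$. If $\omega\in U$, then $u=\phi$ and $s_0=\alpha/4$ on $x+K$. In that case the error in (7.6) is at most $Bt^2$, for an absolute constant $B$.

*Step 2: the second order.* Suppose that $\omega\notin U$ and $\phi(x)\le\bar R/2$. On $x+K$ the function $\phi$ is smooth and $\alpha=1/\phi-2\varepsilon$. Let $c_3$ be the cubic term in the Taylor expansion of $\phi$ at $\omega$. Up to errors $O(t^3+\varepsilon t)$,
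$$\begin{aligned}f(z)&=t\,q(z)+\alpha(x)\big(v(x+z)-v(x)\big)+t^2\big(c_3(z)+v^\sharp(x,z)+w(x+z)-w(x)\big),\\ g(z)&=\alpha(x)\,a(x+z)+t^2a^\sharp(x,z).\end{aligned}$$
Moreover $\|f\|_{C^2(K)}=O(t)$, and in $C^1(K)$,
$$f=tF(x,\cdot)+O(t^2+\varepsilon),\qquad g=t\,a(x+\cdot)+O(t^2+\varepsilon).$$

Insert these expansions in (7.1) and (7.2). As in Step 1, the first order terms add up to $(\alpha(x)-t)/2=-\varepsilon$. Since $c_3$ is odd, $\int c_3\,d\sigma_\nu=0$. The remaining terms of order $t^2$ add up to $t^2(\mathcal Lw+G)(\omega,x)$. By (7.5),
$$\Psi_{u,s_0}(x)=2-\varepsilon-\tfrac12I(a)\,t^2+O(t^3+\varepsilon t).\tag{7.7}$$

*Step 3: the density.* Put
$$b(\omega):=\tfrac14I(a)+B\big(1-\chi(\omega)\big)+\eta.$$
Then for all $x$ with $t$ small,
$$\Psi_{u,s_0}(x)\ge2-\varepsilon-2\big(b(\omega)-\eta\big)t^2-C_\eta(t^3+\varepsilon t).\tag{7.8}$$
Indeed, if $\phi(x)>\bar R/2$, this follows from (7.6), because $t^2\le4\varepsilon t$. If $\omega\in U$, it follows from the last sentence of Step 1. In the remaining case it follows from (7.7).

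Now define
$$s(x):=s_0(x)+b(\omega)\,t^2+C_4\,\varepsilon t.$$
The set of $z\in K$ with $u(x+z)\ge u(x)$ has area $2+O(t)$. Hence the added terms increase $\Psi$ by $(2+O(t))(b\,t^2+C_4\varepsilon t)$. Take $C_4$ larger than the constant in (7.8), and then take $r_0$ large. We obtain $\Psi_{u,s}(x)\ge2-\varepsilon$ whenever $\phi(x)\ge r_0$.

For large $r_0$ we also have $s\le\frac12$ on $\{\phi\ge r_0/2\}$. The other assertions in (1) and (2) are immediate from the definitions.

*Step 4: the total mass.* Write $dx=r\,dr\,dm(\omega)$ for $x=r\omega$. The measure $m$ has total mass $2|W|$, and it has bounded density with respect to length on $\partial W$. The non-oscillating part of $s_0$ has integral
$$\frac14\int_{\mathbb R^2}\alpha=\frac{|W|\bar R}4=\frac{10}{27\varepsilon}.$$

The oscillating part is a finite combination of the functions $\alpha\chi\,e^{ik\cdot x}$ with $k\ne0$. Multiply $\alpha\chi$ by a fixed smooth cutoff that vanishes near the origin, which changes the integrals by $O(1)$. The product has compact support, and its second derivatives are $O(\phi^{-3})$ on $\{\phi<\bar R\}$. Its gradient jumps by $O(\bar R^{-2})$ across the curve $\{\phi=\bar R\}$, which has length $O(\bar R)$. Its Hessian is therefore a measure of mass $O(1)$. Integrating by parts twice shows that the oscillating part contributes $O(1)$.

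The term $C_4\varepsilon t$ contributes $O(\varepsilon\bar R)=O(1)$. Finally, by (7.3), $b$ is bounded by an absolute constant, and $b\le\frac1{64}+2\eta$ wherever $\chi=1$. So the term $b\,t^2$ contributes at most
$$\Big(\frac{2|W|}{64}+C\eta\Big)\log\frac1\varepsilon+O(1)=\Big(\frac5{54}+C\eta\Big)\log\frac1\varepsilon+O(1),$$
with $C$ absolute. This proves (3), and completes the proofs of Lemma 6.2 and Theorem 1.1. ∎
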